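# A one-page proof of the Bourgain–Katz–Tao sum-product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sum-product theorem in $\mathbb F_p$. It uses only linear algebra and root counting for polynomials in one variable. It needs no sumset inequality, no incidence theorem, no form of Bézout's theorem and no division into cases by the size of the set. It gives the exponent $5/4$ for $|A|\le p^{2/3}$ and the optimal order of growth for larger sets.

## 1. The theorem

Let $p$ be a prime. For $A\subseteq\mathbb F_p$ write $A+A=\{a+b:a,b\in A\}$ and $A\cdot A=\{ab:a,b\in A\}$.

**Theorem 1** (Bourgain–Katz–Tao [1, Theorem 1.1]). *For every $\delta>0$ there are $c,\varepsilon>0$, depending only on $\delta$, such that every $A\subseteq \mathbb F_p$ with $p^\delta<|A|<p^{1-\delta}$ satisfies*
$$\max(|A+A|,|A\cdot A|)\ge c\,|A|^{1+\varepsilon}.$$

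We prove it in the following stronger form.

**Theorem 2.** *Every nonempty $A\subseteq\mathbb F_p$ satisfies*
$$|A+A|\,|A\cdot A|\ \ge\ \min\left(\frac{|A|^{5/2}}{8},\ \frac{p\,|A|}{4}\right).$$

If $|A|<p^{1-\delta}$, then $p>|A|p^{\delta}\ge |A|^{1+\delta}$. Taking square roots in Theorem 2 therefore gives Theorem 1 with
$$c=\tfrac13,\qquad \varepsilon=\min\left(\tfrac14,\tfrac\delta2\right).$$
The hypothesis $|A|>p^\delta$ is not needed.

## 2. Earlier proofs, and what is new

### Combinatorial proofs

The original proof [1] uses the Balog–Szemerédi–Gowers theorem, the Plünnecke–Ruzsa inequalities, the Katz–Tao lemma and a rank reduction due to Edgar and Miller. Bourgain, Glibichuk and Konyagin [2] removed the hypothesis $|A|>p^\delta$. Green's notes [3] give a streamlined proof, which still uses Balog–Szemerédi–Gowers and Ruzsa's inequalities.

The shortest proofs of this kind that I know are those of Garaev [4] and Katz–Shen [5]. For small sets they give the exponents $15/14$ and $14/13$, up to logarithms. Garaev's proof combines:

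- a pigeonhole argument on multiplicative energy;
- Ruzsa's triangle inequality;
- the Plünnecke–Ruzsa inequality for different summands;
- the Glibichuk–Konyagin lemma, and a companion lemma for sets larger than $\sqrt p$.

### Proofs through incidence theorems

Elekes [6] observed that $(A+A)\times(A\cdot A)$ contains at least $|A|$ points of each line $y=b(x-a)$ with $a,b\in A$. Incidence bounds therefore imply sum-product bounds. For small subsets of $\mathbb F_p$, arguments resting on Rudnev's point-plane theorem gave the exponent $6/5$ [7], and later $5/4$ up to logarithms [8].

In September 2026, Lewko [9] and Miao–Xie [10] independently proved the Szemerédi–Trotter theorem in $\mathbb F_p^2$, with a necessary extra term depending on $p$. Yu [11] explains and compares the two proofs. With Elekes's observation, either one gives Theorem 2 up to the constants; this is [10, Theorem 1.6]. Lewko also obtains larger exponents for small sets, such as $49/38-o(1)$ for $|A|\le p^{1/3}$.

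Both incidence proofs begin by constructing a polynomial in three variables, which is easy. Most of the work comes afterwards. One has to:

1. factor the polynomial into irreducibles and make it squarefree;
2. separate the factors killed by a directional derivative, and show that what remains is coprime to its derivative;
3. prove a Bézout-type bound, by a dimension count in [9] or a resultant in [10];
4. count the exceptional points or lines by a separate argument.

### What is new

The contribution of this note is the proof, not the inequality. **For the sum-product theorem, all four of these stages can be dropped.**

The reason is that Elekes's lines come in parallel families of size $|A|$. A polynomial vanishing on such a family has a root of multiplicity $|A|$ on the line at infinity. Keeping only its top-degree part thus reduces the problem to one variable, where a single Wronskian gives a contradiction.

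The resulting proof also uses none of the combinatorial tools above. Section 3 is the entire argument and quotes no result from the literature.

The ingredients are credited as follows.

- Steps 1 and 2 are the interpolation of Miao and Xie [10, proof of Theorem 1.2, Step I], applied to Elekes's lines.
- Steps 3 and 4 replace the rest of their argument, in particular [10, Theorem 2.1 and Lemma 3.1].
- Passing to the top-degree part is familiar from Dvir's work on Kakeya sets [12].
- Counting multiple roots with a Wronskian is classical. Step 4 is a form of the count used by Guruswami and Kopparty [13]. Wronskians have also been combined with interpolation in recent work on the distance problem [14].

To my knowledge, the reduction of the sum-product theorem to this one-variable count has not appeared before.

## 3. Proof of Theorem 2

All polynomials are formal polynomials over $\mathbb F_p$. Put
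$$n=|A|,\qquad P=(A+A)\times(A\cdot A),\qquad s=\left\lceil 3|P|/n^2\right\rceil .$$
Since $|P|\ge n^2$, we have $s\le 4|P|/n^2$. Suppose the theorem fails. Then
$$s<\tfrac12\sqrt n\qquad\text{and}\qquad sn<p. \tag{1}$$

**Step 1. Interpolation.** *There is a nonzero polynomial $Q(x,y,z)$, of total degree $<sn$ in $x,y$ and of degree $<s$ in $z$, such that*
$$t^s\ \text{ divides }\ Q(u+t,\,v+zt,\,z)\ \text{ in }\mathbb F_p[t,z]\qquad\text{for all }(u,v)\in P. \tag{2}$$

Such a $Q$ has $s\binom{sn+1}{2}>\frac12s^3n^2$ unknown coefficients. The coefficient of $t^j$ in $Q(u+t,v+zt,z)$ has degree $<s+j$ in $z$, because each $z$ from the second argument comes with a $t$. So (2) imposes at most
$$|P|\sum_{j=0}^{s-1}(s+j)\ \le\ \tfrac32 s^2|P|\ \le\ \tfrac12 s^3n^2$$
homogeneous linear equations. Hence there is a nonzero solution.

**Step 2. Vanishing on lines.** *For all $a,b\in A$, the polynomial $Q(x,\,b(x-a),\,b)$ is zero.*

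The polynomial $q(t)=Q(a+t,bt,b)$ has degree $<sn$. For each $c\in A$, apply (2) with $(u,v)=(a+c,bc)$ and $z=b$. This shows that $t^s$ divides $q(c+t)$. So $q$ has $n$ roots of multiplicity at least $s$, and hence $q=0$. Now put $t=x-a$.

**Step 3. The top-degree part.** *There is a nonzero polynomial $F(y,z)$, of degree $<sn$ in $y$ and $<s$ in $z$, such that*
$$(y-b)^n\ \text{ divides }\ F(y,b)\qquad\text{for all } b\in A\setminus\{0\}. \tag{3}$$

Let $d$ be the total degree of $Q$ in $x,y$, and let $H(x,y,z)$ be the sum of the terms of $Q$ of degree $d$ in $x,y$. Put $F(y,z)=H(1,y,z)$. This is nonzero because $H$ is nonzero and homogeneous in $x,y$.

Fix $b\in A\setminus\{0\}$, and regard $Q(x,y,b)$ as a polynomial in $y$ over the integral domain $\mathbb F_p[x]$. By Step 2 it has the $n$ distinct roots $b(x-a)$, $a\in A$. Therefore
$$Q(x,y,b)=R(x,y)\prod_{a\in A}(y-bx+ab),$$
where $R$ is zero or has degree at most $d-n$. Comparing terms of degree $d$ shows that $H(x,y,b)$ is a multiple, possibly zero, of $(y-bx)^n$. Setting $x=1$ gives (3).

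**Step 4. A Wronskian.** *No such $F$ exists.*

The coefficients of $1,z,\dots,z^{s-1}$ in $F$ span a subspace of $\mathbb F_p[y]$ of some dimension $r$, with $1\le r\le s$. By Gaussian elimination, it has a basis of monic polynomials $f_1,\dots,f_r$ with distinct degrees $d_1,\dots,d_r<sn$. Write
$$F(y,z)=g_1(z)f_1(y)+\dots+g_r(z)f_r(y),\qquad \deg g_i<s,$$
numbered so that $g_1\ne0$.

Let $\theta=y\frac{d}{dy}$. This operator sends $y^j$ to $jy^j$, and it lowers the multiplicity of any root by at most one. Define
$$W=W(f_1,\dots,f_r)=\det\big(\theta^kf_i\big)_{0\le k<r,\ 1\le i\le r}.$$
The entries of column $i$ have degree at most $d_i$. The coefficient of $y^{d_1+\dots+d_r}$ in $W$ is thus the Vandermonde determinant
$$\det\big(d_i^{\,k}\big)=\prod_{i<j}(d_j-d_i).$$
This is nonzero in $\mathbb F_p$, since by (1) the $d_i$ are distinct integers in $[0,p)$. So $W\ne0$ and $\deg W<s^2n$.

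The nonzero polynomial $z\,g_1(z)$ has at most $s$ roots, so at least $n-s$ elements $b\in A$ satisfy $b\,g_1(b)\neq0$. For each of them, column operations give
$$g_1(b)\,W=W\big(F(y,b),f_2,\dots,f_r\big).$$
By (3), every entry in the first column on the right is divisible by $(y-b)^{n-s}$. Hence so is $W$.

Thus $W$ has at least $n-s$ roots, each of multiplicity at least $n-s$. Using $s<\frac12\sqrt n\le\frac12 n$, we obtain
$$\frac{n^2}{4}<(n-s)^2\le\deg W<s^2n<\frac{n^2}{4}.$$
This contradiction proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 4. Remarks

**Where subfields are excluded.** The prime $p$ is used only once, to show that the Vandermonde determinant is nonzero. So the proof applies unchanged to finite subsets of any field of characteristic $p$. In characteristic zero it gives $|A+A||A\cdot A|\ge|A|^{5/2}/8$.

For a finite subfield $A$ of order $n$, the polynomial
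$$Q=(y^n-y)-z(x^n-x)$$
satisfies (2) for every $s\le n$ (compare [11, §3]). Step 3 turns it into $F=y^n-z$, and indeed $F(y,b)=(y-b)^n$ for all $b\in A$. There is no contradiction in this case, because the degrees $0$ and $n$ agree modulo $p$ and $W(1,y^n)=0$.

**Sharpness.** For every $1\le n\le p$, Garaev [15] constructed a set of size $n$ with $\max(|A+A|,|A\cdot A|)=O(\sqrt{pn})$. So Theorem 2 is optimal up to the constant when $|A|\ge p^{2/3}$. In that range the matching lower bound is also due to Garaev [15], who used exponential sums.
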